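# Generalized SU(2) chiral models are the only nonsymmetric compact irreducible coset models with a spectral Lax pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the existence of a Lax pair, with matrices of any size, for every irreducible invariant Riemannian metric on every homogeneous space of a semisimple Lie group. A pair with a spectral parameter exists exactly when the space is locally symmetric or is locally $SU(2)$ or $SL(2,\mathbb R)$ with a left-invariant metric.

## 1 Formulation of the models

Sigma models on groups with a bi-invariant metric [1] and on symmetric spaces [2] have Lax pairs with a spectral parameter. So has Cherednik's anisotropic model [3]: using an ansatz of Sochen [4], Hlavatý [5] obtained such a pair for every metric on $su(2)$. Integrable nonsymmetric homogeneous targets of higher dimension were found later [6], but their actions contain a $B$-field.

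The negative results known to us each concern one ansatz or one family of targets. They include the ansatz of [2], squashed spheres [7], the space $T^{1,1}$ [8], and Cherednik's model with a Wess–Zumino term [9]. Here we give the complete list of integrable metrics on homogeneous spaces of semisimple groups, in the absence of a $B$-field.

Let $M=G/H$ be a simply connected homogeneous Riemannian manifold of dimension $n$. Its metric is an $H$-invariant positive semidefinite form $L$ on $\mathfrak g$ with kernel $\mathfrak h$. The action is
$$I[g]=\int d^2x\,L(A_+,A_-),\qquad A_\pm=g^{-1}\partial_\pm g. \tag{1}$$
The generalized chiral models are those with $\mathfrak h=0$.

Put $V=\mathfrak g/\mathfrak h$. The Levi-Civita connection is the map $\Gamma:\mathfrak g\to so(V)$ given by
$$2L(\Gamma(X)Y,Z)=L([X,Y],Z)-L([Y,Z],X)+L([Z,X],Y). \tag{2}$$
We recall its properties [10, Ch. X].

- $\Gamma(X)Y-\Gamma(Y)X=[X,Y]$ modulo $\mathfrak h$.
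- The covariant derivative of an invariant tensor along $X$ is the action of $\Gamma(X)$ on it.
- The curvature is $R(X,Y)=[\Gamma(X),\Gamma(Y)]-\Gamma([X,Y])$.
- The holonomy algebra $\mathfrak k$ is spanned by the $R(X,Y)$ and their repeated brackets with $\Gamma(\mathfrak g)$.

The equations of motion are
$$\partial_+A_-+\Gamma(A_+)A_-=0 \pmod{\mathfrak h}. \tag{3}$$

## 2 The Lax pairs

The ansatz of [4, 5] in light-cone form is
$$[\partial_++N_+A_+,\ \partial_-+N_-A_-]=0. \tag{4}$$
We let $N_\pm$ be linear maps from $\mathfrak g$ into an arbitrary complex Lie algebra $\mathfrak l$ that agree on $\mathfrak h$. Then (4) follows from (3) if and only if
$$[N_+X,N_-Y]=N_+[X,Y]-(N_+-N_-)\Gamma(X)Y. \tag{5}$$
If moreover $N_+-N_-$ is injective on $V$, then (3) and (4) are equivalent.

A *spectral pair* is a family $N_\pm(\lambda)$ of solutions of (5), analytic on a connected domain, with two properties. Each member generates the same semisimple algebra $\mathfrak l$, and the members are not all related by automorphisms of $\mathfrak l$. Semisimplicity excludes trivial families, such as a Noether current multiplied by $\lambda$.

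We also admit coefficients that depend on the field $\phi\in M$. A *singular pair* consists of two $d\times d$ matrix 1-forms $a,b$ on an open subset of $M$, for any $d$, such that
$$[\partial_++a(\partial_+\phi),\ \partial_-+b(\partial_-\phi)]=0 \tag{6}$$
on all solutions. Here $a,b$ are formal Laurent series in $t$ with smooth coefficients, $b$ is regular at $t=0$, and $a$ is not.

**Theorem.** *Let $M$ be a simply connected irreducible Riemannian manifold with a transitive semisimple group of isometries. The following are equivalent.*

*(a) There is a spectral pair for some presentation $M=G/H$.*

*(b) There is a singular pair.*

*(c) $M$ is symmetric, or $M$ is $SU(2)$ or $\widetilde{SL}(2,\mathbb R)$ with a left-invariant metric.*

Every compact simply connected homogeneous space has a transitive semisimple group of isometries, so the theorem applies to all the irreducible ones.

The main work is the implication (b)⇒(c). We regard (5) as the presentation of a Lie algebra. If $n\ge4$ and $M$ is not symmetric, a pole forces this algebra to have a quotient of loop type with fibre dimension at least $n+\dim\mathfrak k$. We then show that the fibre is no larger than the isometry algebra, which makes $M$ symmetric after all.

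### 2.1 The known solutions

For a symmetric space $\mathfrak g=\mathfrak h\oplus V$, take $N_\pm=1$ on $\mathfrak h$ and $N_\pm=\lambda^{\pm1}$ on $V$ [2].

For the two groups in (c), diagonalize $L$ and the Killing form together. Over $\mathbb C$ we may then assume $[t_a,t_b]=\epsilon_{abc}t_c$ and $L=\mathrm{diag}(L_1,L_2,L_3)$. The solution of [5] is $N_\pm t_a=(p_a\pm q_a)t_a$, where
$$p_1=\frac{\sqrt{\lambda+L_2}\sqrt{\lambda+L_3}}{\sqrt{L_2}\sqrt{L_3}},\qquad q_1=\frac{\sqrt\lambda\sqrt{\lambda+L_1}}{\sqrt{L_2}\sqrt{L_3}}$$
and cyclically. Indeed, (5) reduces to the identity
$$(p_1+q_1)(p_2-q_2)=p_3+q_3(L_1-L_2)/L_3$$
and its permutations.

In both cases the Killing square of $N_+X$ depends on $\lambda$. Thus (c) implies (a).

### 2.2 The poles

In the manner of Wahlquist and Estabrook [11], let $E$ be the real Lie algebra generated by two copies $\mathfrak g_\pm$ of the vector space $\mathfrak g$, identified along $\mathfrak h$, with relations
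$$[X_+,Y_-]=[X,Y]_+-D(\Gamma(X)Y),\qquad DX:=X_+-X_-. \tag{7}$$
Solutions of (5) are homomorphisms $E\to\mathfrak l$. Since $\Gamma$ has no torsion, $X_\pm\mapsto X_\mp$ defines an automorphism $\tau$ of $E$.

Let $P_\pm$ be the subalgebra generated by $\mathfrak g_\pm$, and let $P_\pm^p$ be the span of its brackets of length at most $p$. Induction with the Jacobi identity gives
$$[P_+^p,P_-^q]\subset P_+^p+P_-^q,\qquad E=P_++P_-. \tag{8}$$

We prove that (a) implies (b). After projecting to a simple ideal we may assume that $\mathfrak l$ is simple. The operators $\operatorname{ad}N_\pm(\lambda)X$ define irreducible representations that are not all equivalent. Hence the trace of some word in them is nonconstant.

On the variety of solutions of (5) that generate $\mathfrak l$, this trace omits only finitely many values. It therefore takes the value $1/t$ at a point over the field of Puiseux series. Replacing $t$ by a root, we get a solution over $K=\mathbb C((t))$ that generates $\mathfrak l\otimes K$ and for which a trace has a pole.

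Put $O=\mathbb C[[t]]$ and let $\nu$ denote the order of the pole. Let $r_p$ and $s_q$ be the largest pole orders on the images of $P_+^p$ and $P_-^q$, taken as zero if there is no pole.

By Burnside's theorem, the words of length at most some $j$ span $\operatorname{End}_K(\mathfrak l\otimes K)$. Their $O$-span thus contains $t^C\operatorname{End}_O(\mathfrak l\otimes O)$ for some $C$. As $\mathfrak l$ has no centre, for any nonzero $X,Y$ one of these words $w$ satisfies
$$\nu([wX,Y])\ge\nu(X)+\nu(Y)-C.$$
For $X\in P_+^p$ and $Y\in P_-^q$, the bracket lies in $P_+^{p+j}+P_-^{q+j}$ by (8). It follows that
$$r_p+s_q\le\max(r_p,s_q)+C',$$
with $C'$ independent of $p$ and $q$. So one of the two sequences is bounded. After applying $\tau$ if necessary, it is $s_q$.

For large $p$ the $O$-span of the image of $P_+^p+P_-$ is then a lattice, and by (8) it is stable under $\operatorname{ad}N_-(\mathfrak g)$. In a basis of this lattice $\operatorname{ad}N_-$ is regular. The matrix $\operatorname{ad}N_+$ is not, because a trace has a pole. A local section of $G\to M$ now turns (4) into a singular pair.

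### 2.3 An invariant form

It remains to deduce (c) from (b). A homogeneous surface is symmetric. For $n=3$, a transitive semisimple algebra of isometries has dimension 3 or 6, and dimension 6 means constant curvature. So (c) holds for $n\le3$.

*From here to the end of 2.7 we assume that (b) holds, that $n\ge4$, and that $M$ is not symmetric.* We take for $G$ the universal cover of the identity component of the full isometry group. The hypothesis of the theorem gives
$$\mathfrak g=[\mathfrak g,\mathfrak g]+\mathfrak h. \tag{9}$$

As in the Poisson–Lie description of sigma models [12], let $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$ with the invariant form $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$. By (2) there are homomorphisms
$$\alpha:E\to\mathfrak g,\quad X_\pm\mapsto X,\qquad\qquad \pi:E\to\mathfrak d,\quad X_\pm\mapsto X\pm L(X,\cdot).$$
The kernel $E^\circ$ of $\alpha$ is the ideal generated by $D(V)$. Since $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$, we have $\pi(E^\circ)=\mathfrak g^*$, and $\pi$ is onto. The subspaces $\pi\mathfrak g_+$ and $\pi\mathfrak g_-$ are each other's orthogonals.

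**Lemma 1.** *There is an invariant symmetric form $\beta$ on $E$ that equals $\langle\pi\cdot,\pi\cdot\rangle$ on $P_+\times(P_++\mathfrak g_-)$ and vanishes on $P_-\times(P_-+\mathfrak g_+)$.*

*Proof.* Identify $V$ with a complement of $\mathfrak h$, and first impose (7) without identifying the two copies of $\mathfrak h$. The leading words $X_+Y_-$ of the relations do not overlap. By the diamond lemma, the resulting algebra is the vector space direct sum of two free Lie algebras $P_\pm$. Grade each of them by length.

We construct $\beta$ by induction on the total degree $N$ of its arguments, together with invariance for triples of total degree $N$. Only the case $X\in P_+$, $Y\in P_-$, both of degree at least two, needs a definition. For $X=[X',X'']$ and $Y=[Y',Y'']$ put
$$\beta(X,Y)=\beta(X',[X'',Y])=\beta([X,Y'],Y'').$$
Mixed brackets lower the total degree by (8), so both expressions are already defined. By the Jacobi identity and invariance in lower degrees, both equal
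$$\beta([X',Y'],[X'',Y''])-\beta([X',Y''],[X'',Y']).$$
The first expression does not depend on how $Y$ is written as a sum of brackets. The second does not depend on how $X$ is written. Hence $\beta$ is well defined.

Invariance for a triple of total degree $N$ falls into three cases. If all entries lie in $P_+$, except for at most one in $\mathfrak g_-$, it follows from invariance in $\mathfrak d$. If all lie in $P_-$, except for at most one in $\mathfrak g_+$, every term is zero. Otherwise it is the definition.

Finally, $x_+-x_-$ is orthogonal to $P_+$ and $P_-$ for $x\in\mathfrak h$. So $\beta$ descends to $E$. ∎

Invariant forms that agree whenever one argument is a generator are equal. Since $\tau$ reverses the sign of $\langle\pi\cdot,\pi\cdot\rangle$, this gives
$$\langle\pi X,\pi Y\rangle=\beta(X,Y)-\beta(\tau X,\tau Y). \tag{10}$$

Let $\mathfrak r$ be the radical of $\beta$ and put $\mathcal E=E/\mathfrak r$. We keep the names $P_\pm$ for the images in $\mathcal E$ and write $\mathcal E^\circ$ for the image of $E^\circ$. We use the Weisfeiler filtration [13]
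$$E_{-p}=P_+^p+P_-,\qquad E_0=P_-,\qquad E_{m+1}=\{Y\in E_m:[Y,E_{-1}]\subset E_m\}\quad(m\ge0).$$
It satisfies $[E_i,E_j]\subset E_{i+j}$. Let $\mathcal E_m$ be the image of $E_m$, and put $\mathcal L_m=\mathcal E_m/\mathcal E_{m+1}$.

Suppose $X\in P_+$ is orthogonal to $P_-$. Then $\pi X\in\pi\mathfrak g_+$, so $X=X'_++r$ with $X'\in\mathfrak g$ and $r\in P_+\cap\ker\pi$. The element $r$ is orthogonal to both $P_+$ and $P_-$, so $r\in\mathfrak r$. If $X$ is also orthogonal to $\mathfrak g_+$, then $X'\in\mathfrak h$. This proves
$$\mathcal E_0^\perp=\mathcal E_{-1},\qquad \mathcal E_{-1}^\perp=\mathcal E_0,\qquad P_+\cap P_-=\mathfrak h\ \text{ in }\mathcal E, \tag{11}$$
$$\mathfrak r=(\mathfrak r\cap\ker\pi)+(\mathfrak r\cap P_-). \tag{12}$$

The space $\mathfrak r\cap E_{-1}=\mathfrak r\cap P_-$ is an ideal of $E$ and lies in every $E_m$. So an element of $E_{-1}$ lies in $E_m$ exactly when its image lies in $\mathcal E_m$.

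Induction from (11) gives $\mathcal E_m=\mathcal E_{-m-1}^\perp$ for $m\ge0$. Hence $\bigcap\mathcal E_m=0$, the form $\beta$ is continuous for the filtration, and $\mathcal E_0/\mathcal E_m$ is dual to $\mathcal E_{-m-1}/\mathcal E_{-1}$. In particular
$$\dim\mathcal L_m=\dim\mathcal L_{-m-2}. \tag{13}$$

### 2.4 The loop algebra

Homogeneous Ricci-flat manifolds are flat [14, 7.61]. Berger's list of holonomy algebras [14, Ch. 10] therefore leaves
$$\mathfrak k=so(n),\qquad u(m),\qquad sp(m)\oplus sp(1),\qquad m\ge2.$$
In these cases $\mathfrak s=\mathfrak k\oplus V$ has the bracket of the compact symmetric pair with $\mathfrak s=so(n+1)$, $su(m+1)$, $sp(m+1)$ respectively. Because $n\ge4$, *the $\mathfrak k$-module $V$ does not occur in $\mathfrak k$.*

Each such $\mathfrak k$ is its own normalizer in $so(V)$, so $\Gamma(\mathfrak g)\subset\mathfrak k$. By (7), $Y_-$ acts on $\mathcal L_{-1}=V$ as $\Gamma(Y)$. We write $\Gamma$ also for the action of all of $P_-$ on $V$. Then $\mathcal L_0=\mathfrak k$, and $\mathcal L_1$ embeds in $\operatorname{Hom}(V,\mathfrak k)$ by
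$$Y\mapsto f_Y,\qquad f_Y(u)=\Gamma([Y,u_+]).$$

Put $E_m^\circ=E^\circ\cap E_m$. The ideal $E_0^\circ$ of $P_-$ contains $[X_-,Y_-]-[X,Y]_-$, which acts as $R(X,Y)$. So $E_0^\circ$ maps onto $\mathfrak k$. The module $\operatorname{Hom}(V,\mathfrak k)$ has no invariants, hence $\mathcal L_1=[\mathfrak k,\mathcal L_1]$. Thus $E_1^\circ$ maps onto $\mathcal L_1$.

We now use the singular pair. At a given point, $\partial_\pm\phi$ can be arbitrary vectors $u,v$. So (6) means
$$(\nabla_ub)(v)-(\nabla_va)(u)+[a(u),b(v)]=0.$$
Pull $a$ and $b$ back to $G$ and regard $X\in\mathfrak g$ as a left-invariant vector field. The last equation says that the operators $X+a(X)$ and $X+b(X)$ satisfy (7). Elements of $E^\circ$ then act as matrix functions. Evaluating them at a point where $a$ is singular gives a representation
$$\rho:E^\circ\to gl(d,K),\qquad \rho(E_0^\circ)\subset gl(d,O),\qquad \rho D(V)\not\subset gl(d,O). \tag{14}$$

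**Lemma 2.** *The algebra $\mathcal L=\bigoplus\mathcal L_m$ is isomorphic to the twisted loop algebra*
$$\Lambda=\bigoplus_{j\in\mathbb Z}\big(z^{2j}\mathfrak k\oplus z^{2j+1}V\big)\subset\mathfrak s[z,z^{-1}].$$

*Proof.* **Step 1: every $f_Y$ has the form $u\mapsto[\xi,u]$ with $\xi\in V$.**

Let $k$ be the order of the pole of $\rho D$. Let $Q$ be the complex span of $\rho(E_0^\circ)$ modulo $t^{2k+1}$. This finite-dimensional Lie algebra acts on $t^{-k}gl(d,O)/t^{k+1}gl(d,O)$. It preserves the form $B(X,Y)$, defined as the constant term of $\operatorname{tr}XY$.

The polar parts of $\rho D(V_{\mathbb C})$ form a nonzero quotient of $V_{\mathbb C}$, and $\mathfrak k_{\mathbb C}$ acts faithfully on every such quotient. So $\Gamma$ factors through a surjection $Q\to\mathfrak k_{\mathbb C}$.

Let $\mathfrak k_1$ be a simple ideal of $\mathfrak k_{\mathbb C}$. Identify it with the simple ideal $S$ of a Levi factor of $Q$ that maps onto it. On $Q$, the form $B$ is the trace form of the reduction modulo $t$, and this reduction has nilpotent kernel. Hence $B$ is nondegenerate on $S$, and $S$ is orthogonal to the kernel of $Q\to\mathfrak k_1$.

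By complete reducibility there is an $S$-equivariant map $e$ on $V_{\mathbb C}$ such that $e(u)-\rho Du$ lies in the image of $Q$. For $Y\in E_1^\circ$ and $Z\in S$ we get
$$B(f_Y(u)_1,Z)=B([\rho Y,e(u)],Z)=-B(\rho Y,e(Zu)),$$
where the subscript denotes the $\mathfrak k_1$-component. The right side is a linear function of $Zu$. Therefore $f_Y(u)_1=[\xi_1,u]_1$ for some vector $\xi_1$, which may be taken real because $f_Y$ is real.

This settles the case of simple $\mathfrak k$. For the other cases we use
$$\sum_{\rm cycl}L(f_Y(u)v,w)=\sum_{\rm cycl}\beta(Y,[u_+,[v_+,w_+]])=0. \tag{15}$$
The map $[\xi_1,\cdot]$ also satisfies (15), and hence so does $\psi=f_Y-[\xi_1,\cdot]$.

For $u(m)$ we have $\psi(u)=\eta(u)J$, with $J$ the complex structure and $\eta$ a 1-form. Then (15) says that the wedge product of $\eta$ with the Kähler form vanishes, so $\eta=0$.

For $sp(m)\oplus sp(1)$, and for $so(4)$ regarded as the case $m=1$, the argument above applies to both ideals. It gives $\psi(u)=\sum_aL(J_a\eta,u)J_a$ with $\eta\in V$ and a quaternionic triple $J_a$. On the vectors $J_1\eta,J_2\eta,J_3\eta$ the cyclic sum equals $3L(\eta,\eta)^2$. Again $\eta=0$.

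**Step 2: $\mathcal L_1\ne0$.**

Otherwise $\mathcal E_1=0$ and $\mathcal E_0=\mathfrak k$. The $\mathfrak k$-module $\mathcal E_{-1}$ then splits as $V\oplus\mathfrak k$, by Weyl's theorem or, for $u(m)$, by the action of the centre.

Write the $\mathfrak k$-component of $X_+$ as $\Gamma(X)+\theta(X)$, so that $\theta$ vanishes on $\mathfrak h$. The $\mathfrak k$-component of (7) is
$$R(X,Y)=[\Gamma(Y),\theta(X)]-\theta(\Gamma(Y)X).$$
Thus $\theta$ is an invariant tensor and $R(X,Y)=(\nabla_Y\theta)(X)$. Contraction gives $\mathrm{Ric}=\nabla\omega$ for an invariant 1-form $\omega$.

This form is closed because $\mathrm{Ric}$ is symmetric. It therefore vanishes on $[\mathfrak g,\mathfrak g]$, and $\omega=0$ by (9). So $M$ is Ricci-flat, hence flat, a contradiction.

**Step 3.** Since $V$ is irreducible, $\mathcal L$ and $\Lambda$ have the same local part in degrees $-1,0,1$. The algebra $\Lambda$ is generated by this part and has no nontrivial graded ideals. It is therefore a quotient of every graded algebra generated by the same local part [15]. In particular the negative part of $\mathcal L$ maps onto that of $\Lambda$. By (13), this map is bijective in degrees $-1,-2,-3$.

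The negative part of $\Lambda$ is defined by relations of degree at most three. To see this, note that $\Lambda_{\mathbb C}$ is an affine algebra, without centre and derivation, graded by marking one node of its diagram. For $u(m)$, where the type is $A_m^{(1)}$, two nodes are marked. By [16], the second homology of the negative part is a sum of $\mathfrak k_{\mathbb C}$-modules with highest weights $-\alpha_j-(1-a_{ij})\alpha_i$, where $i$ is marked and $j\ne i$. In our cases $a_{ij}\ge-2$, and $a_{ij}\ge-1$ in type $A_m^{(1)}$, which gives the bound.

Hence the negative parts are isomorphic. By (13), $\mathcal L$ and $\Lambda$ then have equal dimensions in all degrees, and $\mathcal L\cong\Lambda$. ∎

Since $\Lambda$ has no nontrivial graded ideals, every nonzero ideal of $\mathcal E$, or of a dense subalgebra, is dense in $\mathcal E$.

Apply this to the image of the ideal $\tau(\mathfrak r\cap P_-)$. It lies in $P_+$, which is not dense by (11), so it is zero. By (10) we also have $\tau(\mathfrak r\cap\ker\pi)\subset\mathfrak r$. Then (12) gives $\tau\mathfrak r=\mathfrak r$, and (10) gives $\mathfrak r\subset\ker\pi$. Consequently $\tau$, $\pi$ and $\alpha$ are defined on $\mathcal E$.

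### 2.5 The spectral curve

We first show that $\ker\rho\subset\mathfrak r$. Otherwise the image of $\ker\rho$ in $\mathcal E$ is dense. For each $u$ in a basis of $V$ we can then write $Du=X+Y$, where $\rho X=0$ and the image of $Y$ lies in $\mathcal E_0$.

For large $m$, the space $[Y,E_m^\circ]$ lies in $E_0^\circ$ and its image lies in $\mathcal E_m$. So it lies in $E_m^\circ$. Thus $\rho(E_m^\circ)$, which consists of regular matrices, is stable under $\operatorname{ad}\rho D(V)$. By Lemma 2, $m+1$ brackets with $D(V)$ take $E_m^\circ$ onto $D(V)$ modulo $E_0^\circ$. This makes $\rho D(V)$ regular, contrary to (14).

Let $U$ be the unital associative algebra generated by $\operatorname{ad}\mathcal E$. It is finitely generated. It is prime because nonzero ideals of $\mathcal E$ are dense. The dense subalgebra $\mathcal E^\circ$ is a quotient of $\rho(E^\circ)$, so by continuity $U$ satisfies the standard polynomial identity of $d^2\times d^2$ matrices.

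Let $\mathcal Z$ be the centre of $U$ and $F$ its field of fractions. We use three facts about finitely generated prime algebras with a polynomial identity [17, §§13.6, 13.9].

1. Every nonzero ideal of $U$ contains a nonzero element of $\mathcal Z$.
2. The algebra $F\otimes_{\mathcal Z}U$ is central simple and finite-dimensional over $F$.
3. The ring $T_0\subset F$ generated over $\mathcal Z$ by the coefficients of the reduced characteristic polynomials of elements of $U$ is a finitely generated algebra. The $T_0$-module $T_0U$ is finite, and it shares a nonzero ideal with $U$.

A nonzero element of $\mathcal Z$ has a leading term, which is a nonzero homogeneous endomorphism of $\Lambda$ commuting with $\operatorname{ad}\Lambda$. Its degree is even because $V$ does not occur in $\mathfrak k$. It is then a real multiple of a power of $z^2$, because $\mathfrak s$ is absolutely simple. Hence the element is invertible on the completion $\widehat{\mathcal E}$.

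So we can form $\mathfrak m=F\mathcal E\subset\widehat{\mathcal E}$. By fact 2, $\mathfrak m$ is a finite-dimensional absolutely simple Lie algebra over $F$. Elements whose leading terms form bases of $\mathcal L_0$ and $\mathcal L_1$ are independent over $F$. Therefore
$$\dim_F\mathfrak m\ge n+\dim\mathfrak k. \tag{16}$$

The filtration, $\beta$ and $\tau$ extend to $\mathfrak m$. We have $\mathfrak m=P_++\mathfrak m_0=P_-+\tau\mathfrak m_0$ and $P_-\subset\mathfrak m_0$. Hence
$$\mathfrak m=\mathcal E+(\mathfrak m_0\cap\tau\mathfrak m_0). \tag{17}$$

The right side of (10) defines an invariant real form $\langle\,,\rangle$ on $\mathfrak m$. Since $\mathfrak m$ is perfect, $\langle fX,Y\rangle=\langle X,fY\rangle$ for $f\in F$. The form therefore factors through the coinvariants of $\mathfrak m\otimes_F\mathfrak m$, which are one-dimensional over $F$. So there is an $\mathbb R$-linear map $\varphi:F\to\mathbb R$ with
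$$\langle X,Y\rangle=\varphi(\kappa(X,Y)), \tag{18}$$
where $\kappa$ is the Killing form of $\mathfrak m$ over $F$.

By (11) and Lemma 2, $\dim(P_+^p+P_-^p)$ grows linearly in $p$. Each element of $\mathcal Z$ raises $p$ by a bounded amount. Two algebraically independent elements would force quadratic growth, so $F$ has transcendence degree at most one. The degree is one because $\mathcal E$ is infinite-dimensional. The integral closure $T$ of $T_0$ is thus the ring of a smooth affine curve.

Call a Lie subalgebra of $\mathfrak m$ an *order* if it contains $\mathcal E$ and is a finite $T$-module. By fact 3, $T\mathcal E$ is an order. Every order lies in the $\kappa$-dual of $T\mathcal E$. So there is a maximal $\tau$-stable order $\Omega$. The normalizer of $\Omega$ in $\mathfrak m$ is again a $\tau$-stable order, and hence equals $\Omega$.

There is a nonzero $c\in T$ with
$$c\,\Omega\subset\ker\pi\subset\mathcal E,\qquad \varphi(cT)=0,\qquad \tau c=c. \tag{19}$$
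Indeed, facts 1 and 3 give a nonzero $c$ with $c\Omega\subset\mathcal E$. The annihilator of $\mathcal E/\ker\pi$ is a nonzero ideal of $U$, so a multiple of $c$ has the first property. For this multiple, $\varphi$ vanishes on the nonzero ideal spanned by $c^2\kappa(\Omega,\Omega)$. Replace $c$ by a nonzero element of that ideal, and then by $c\,\tau(c)$.

We denote by $\mathcal J$ the radical of the ideal $cT$.

### 2.6 A compactness argument

**Lemma 3.** *Let $\mathfrak q$ be a finite-dimensional real Lie algebra with subalgebras $\mathfrak o,\mathfrak c$ and a nilpotent ideal $\mathfrak n$. Suppose that $\mathfrak q=\mathfrak o+\mathfrak n=\mathfrak o+\mathfrak c$, and that $\operatorname{ad}\mathfrak c$ generates a relatively compact group $C$. Then $\mathfrak o$ is an ideal.*

*Proof.* Let $\mathcal O$ be the orbit of $\mathfrak o$ in the Grassmannian under inner automorphisms. The normal subgroup $\exp\operatorname{ad}\mathfrak n$ has an open orbit in $\mathcal O$. So all its orbits are open, and it is transitive. As an orbit of a unipotent group, $\mathcal O$ is locally closed and diffeomorphic to a Euclidean space.

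The orbit $C\mathfrak o$ is open in $\mathcal O$, hence open in its closure $\bar C\mathfrak o$. Every $C$-orbit in $\bar C\mathfrak o$ is dense, so $C\mathfrak o=\bar C\mathfrak o$. This set is compact and open in $\mathcal O$, so $\mathcal O$ is a point. ∎

A first consequence is that $\mathfrak g$ is reductive (compare [18]). Let $\mathfrak g_0$ be a transitive semisimple subalgebra and put $\mathfrak n=[\mathfrak g,\operatorname{rad}\mathfrak g]$. Apply the lemma with $\mathfrak q=\mathfrak g_0+\mathfrak n$, $\mathfrak o=\mathfrak g_0$ and $\mathfrak c=\mathfrak q\cap\mathfrak h$. It shows that $\mathfrak g_0$ commutes with $\mathfrak n$, and hence with the radical. So $\mathfrak g_0$ lies in a semisimple ideal of $\mathfrak g$. The complementary ideal is a quotient of $\mathfrak h$ and is therefore reductive. We write $\mathfrak z$ for the centre of $\mathfrak g$.

**Lemma 4.** *$\mathcal J\Omega\subset\mathcal E^\circ$.*

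*Proof.* Put $\mathfrak q=\mathcal E+\mathcal J\Omega$ and $\mathfrak c=\mathfrak q\cap\mathfrak m_0\cap\tau\mathfrak m_0$. Then $\mathfrak h\subset\mathfrak c$, and $\mathfrak q=\mathcal E+\mathfrak c$ by (17).

**Step 1: $\mathcal E$ is an ideal of $\mathfrak q$.**

Let $x\in\mathfrak c$, with class $x_0\in\mathcal L_0=\mathfrak k$. The operator $\operatorname{ad}x$ preserves the spaces $\Omega\cap\mathfrak m_{-p}\cap\tau\mathfrak m_{-p}$, which exhaust $\Omega$. They are finite-dimensional, because they meet $\mathcal E$ in $P_+^p+P_-^p$ and $\mathcal E$ has finite codimension in $\Omega$. The eigenvalues of $\operatorname{ad}x$ on them are eigenvalues of $x_0$ on $\Lambda$, so they are imaginary.

The nilpotent part of $\operatorname{ad}x$ on $\mathfrak m$ is $\operatorname{ad}y$ for some $y\in\mathfrak m$. If $y\ne0$, its leading term is ad-nilpotent in $\Lambda$. This is impossible because $\mathfrak s$ is compact and simple. So $\operatorname{ad}x$ is semisimple with imaginary eigenvalues.

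In particular $x_0=0$ implies $x=0$. Thus $\mathfrak c$ embeds in $\mathfrak k$, and it generates a relatively compact group on $\mathfrak q/c\Omega$. Lemma 3 now applies, with the nilpotent ideal $\mathcal J\Omega/c\Omega$.

**Step 2: $\mathfrak q=\mathcal E$.**

An element $x\in\mathfrak c$ preserves $\mathcal E$ and the form $\langle\,,\rangle$, whose radical on $\mathcal E$ is $\ker\pi$. It therefore induces a semisimple derivation of $\mathfrak d$. On the centre $\mathfrak z\oplus\mathfrak z^*$ of $\mathfrak d$, this derivation coincides with the nilpotent action of an element of $\mathcal J\Omega$. So it vanishes there.

Hence the derivation preserves $\mathfrak g^*=[\mathfrak d,\operatorname{rad}\mathfrak d]\oplus\mathfrak z^*$ and induces a derivation of $\mathfrak g$.

By (11), $x$ preserves $\mathfrak h=\mathcal E_0\cap\tau\mathcal E_0$ and $\mathfrak g_+=\mathcal E_{-1}\cap\tau\mathcal E_0$. So the derivation of $\mathfrak g$ preserves $\mathfrak h$ and acts on $V$ as $x_0\in so(V)$. It thus generates isometries of $M$ that fix the origin. Since $\mathfrak g$ is the full isometry algebra, $x_0=\Gamma(h)$ for some $h\in\mathfrak h$. Step 1 then gives $x=h$. Therefore $\mathfrak c=\mathfrak h$ and $\mathfrak q=\mathcal E$.

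**Step 3: $\alpha(\mathcal J\Omega)=0$.**

The ideal $\alpha(\mathcal J\Omega)$ of $\mathfrak g$ is nilpotent, so it lies in $\mathfrak z$. Since $\alpha\tau=\alpha$, it is enough to treat $y\in\mathcal J\Omega$ with $\tau y=y$. By (9), choose $x\in\mathfrak h$ with $x-\alpha(y)\in[\mathfrak g,\mathfrak g]$.

Every character of $\mathcal E$ vanishes on $x-y$. The $\tau$-odd characters do so because $x-y$ is $\tau$-even. The $\tau$-even characters vanish on $D(V)$ and hence factor through $\mathfrak g$. It follows that $x-y\in[\mathcal E,\mathcal E]$.

The algebra $\mathfrak o=\mathcal E/c\Omega$ acts faithfully on $\Omega/c\Omega$, because $\Omega$ is its own normalizer. There $x$ is semisimple and $y$ is nilpotent. The derived algebra of a linear Lie algebra is an algebraic ideal of its algebraic hull, and the Jordan decomposition passes to the quotient [19, §§4, 7]. The common image of $x$ and $y$ in this quotient is both semisimple and nilpotent, so it is zero.

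Thus $y\in[\mathfrak o,\mathfrak o]$, and $\alpha(y)\in[\mathfrak g,\mathfrak g]\cap\mathfrak z=0$. ∎

### 2.7 End of the proof

Keep $\mathfrak o=\mathcal E/c\Omega$ and put $\mathfrak a=\mathcal E^\circ/c\Omega$. We claim that $\pi$ induces an isomorphism of $\mathfrak g$-modules
$$W:=\mathfrak a/[\mathfrak a,\mathfrak a]\cong\mathfrak g^*. \tag{20}$$
The module $W$ is generated by $D(V)$. By (7), the map $D:V\to W$ is $H$-equivariant and satisfies $X\cdot DX=D(\Gamma(X)X)$.

For $\psi\in W^*$ consider the 1-form $\psi\big(g\cdot D(g^{-1}dg)\big)$ on $M$. Geodesics obey $\dot A+\Gamma(A)A=0$ modulo $\mathfrak h$, where $A=g^{-1}\dot g$. So the value of this form on the velocity is constant along every geodesic, and the form is dual to a Killing field. The form vanishes only for $\psi=0$. Hence $\dim W\le\dim\mathfrak g$. As $\pi$ maps $W$ onto $\mathfrak g^*$, (20) follows.

We now complexify without changing the notation. Choose a simple ideal $\mathfrak g_1$ of $\mathfrak g$ and lift it to $\mathfrak o$ by Levi's theorem. The ring $T/cT$ is a sum of local rings $\mathbb C[w]/(w^N)$, one for each zero $\mathfrak p$ of $c$. Write $\varphi=\sum\varphi_{\mathfrak p}$ accordingly.

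The image $\pi[\mathfrak o,\operatorname{rad}\mathfrak o]$ contains $\mathfrak g_1^*$. So there are $X_0\in\mathfrak g_1$ and $Y_0\in[\mathfrak o,\operatorname{rad}\mathfrak o]$ with $\langle X_0,Y_0\rangle\ne0$. The element $Y_0$ lies in the kernel of the trace form of every finite-dimensional representation of $\mathfrak o$. Hence $\kappa(X_0,Y_0)$ vanishes at all zeros of $c$.

By (18), there is a zero $\mathfrak p$ with $\varphi_{\mathfrak p}(\kappa(X_0,Y_0))\ne0$. This has two consequences. First, $\mathfrak g_1$ has nonzero image in $\Omega/\mathfrak p^N\Omega$, and so it embeds in $\Omega/\mathfrak p\Omega$. Second, the largest $r$ with $\varphi_{\mathfrak p}(w^r)\ne0$ is positive. In particular $N\ge2$.

Take $f\in\mathcal J$ whose class modulo $c$ is $w^r/\varphi_{\mathfrak p}(w^r)$ at $\mathfrak p$ and zero elsewhere. Then
$$\langle X,fY\rangle=\kappa(X,Y)(\mathfrak p)\qquad\text{for all }X,Y\in\Omega. \tag{21}$$

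We show next that every $X\in\mathcal E^\circ$ acts nilpotently on $\Omega/\mathfrak p\Omega$. By Lemma 4, $f\Omega\subset\mathcal E^\circ$, and $\pi(\mathcal E^\circ)=\mathfrak g^*$ is isotropic. So (21) gives $\kappa(X,\Omega)(\mathfrak p)=0$.

By Hensel's lemma, the completion $\widehat\Omega$ at $\mathfrak p$ is graded by the eigenvalues $\mu$ of $\operatorname{ad}X$ modulo $\mathfrak p$. Multiplication of each component by $\bar\mu$ is a derivation. It equals $\operatorname{ad}Y$ with $Y\in\widehat\Omega$, because $\widehat\Omega$ is its own normalizer in the simple algebra $\mathfrak m\otimes_F\mathbb C((w))$. Thus
$$0=\kappa(X,Y)(\mathfrak p)=\sum|\mu|^2,$$
and all eigenvalues vanish.

By (21), the subspace $f\mathfrak g_1\subset\mathfrak a$ pairs nontrivially with $\mathfrak g_1$. So $\pi$ maps it onto $\mathfrak g_1^*$, the only nontrivial $\mathfrak g_1$-constituent of $\mathfrak g^*$. By (20), $\mathfrak a$ is spanned modulo $[\mathfrak a,\mathfrak a]$ by $f\mathfrak g_1$ and by elements that commute with $\mathfrak g_1$.

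The image of $\mathfrak a$ in $\Omega/\mathfrak p^2\Omega$ is nilpotent, so these elements generate it. It therefore lies in the sum of $\mathfrak p\mathfrak g_1$ and the centralizer of $\mathfrak g_1$, which is a subalgebra. By Lemma 4 it contains $\mathfrak p\Omega/\mathfrak p^2\Omega\cong\Omega/\mathfrak p\Omega$. Hence $\Omega/\mathfrak p\Omega$ is the sum of $\mathfrak g_1$ and a trivial $\mathfrak g_1$-module.

Lift $\mathfrak g_1$ to $\widehat\Omega$ by repeated use of Levi's theorem. Then $\widehat\Omega$ is the sum of $\mathfrak g_1[[w]]$ and its centralizer. So $\mathfrak g_1((w))$ is an ideal of the simple algebra $\mathfrak m\otimes_F\mathbb C((w))$, and it is the whole algebra. Together with (16) this gives
$$n+\dim\mathfrak k\le\dim_F\mathfrak m=\dim\mathfrak g_1\le\dim\mathfrak g=n+\dim\mathfrak h.$$

Since $\Gamma$ embeds $\mathfrak h$ in $\mathfrak k$, we conclude that $\Gamma(\mathfrak h)=\mathfrak k$. The curvature tensor is then annihilated by $\mathfrak k$, and in particular by $\Gamma(\mathfrak g)$. This means $\nabla R=0$, so $M$ is symmetric. The contradiction proves the theorem. ∎

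### 2.8 Consequences and limits

Returning to the generalized chiral models, we obtain the converse of [5] for positive forms.

**Corollary.** *On a simple Lie group of dimension greater than three, the model (1) with positive definite $L$ has a spectral or singular pair if and only if the group is compact and $L$ is proportional to the Killing form.*

*Proof.* Take $G$ simply connected. Suppose first that it splits as $M_1\times M_2$, compatibly with the de Rham decomposition. The stabilizers $H_1,H_2$ of points of $M_1,M_2$ act simply transitively on $M_2,M_1$ respectively, and $G=H_1H_2$. Both $\operatorname{Ad}H_i$ are relatively compact, so $G$ is compact. The $H_i$ are then nontrivial compact simply connected groups. This gives $\pi_3(G)$ rank at least two, which is false. So the metric is irreducible.

By the theorem, a pair exists only if the metric is symmetric. The group $G$ is not contractible, so the symmetric space is compact. For a compact simple group, the identity component of the isometry group lies in the group generated by left and right translations [20]. The left translations thus form a proper normal subgroup of it. The symmetric space is therefore of group type, all right translations are isometries, and $L$ is bi-invariant. The converse is in 2.1. ∎

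The theorem also excludes spectral and singular pairs for the squashed spheres of dimension at least five, for the Einstein metric on $T^{1,1}$, and for all invariant metrics on $SU(3)/T^2$. This agrees with [7, 8]. On a product of spaces satisfying the hypothesis of the theorem, a singular pair restricts to each factor. Its pole therefore vanishes along all factors not listed in (c).

We have not treated indefinite metrics, $B$-fields, or Lax pairs that are nonlinear in $\partial_\pm\phi$ or contain higher derivatives.

The semisimplicity assumption cannot be dropped. Take the solvable algebra with orthonormal basis $e_0,\dots,e_{n-1}$ whose only nonzero brackets are $[e_0,e_i]=\sigma_ie_i$, with $\sigma_i=\pm1$ for $i\ge1$. Its curvature operator is diagonal on the coordinate planes, with eigenvalues $-1$ and $-\sigma_i\sigma_j$. If both signs occur, the metric is irreducible and not symmetric. The model is a T-dual of hyperbolic space (see [21] for T-duality of Lax pairs).

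Let $b_0,\dots,b_{n-1}$ be the standard boosts in $so(n,1)$ and put $k_i=[b_0,b_i]$. Then
$$[b_0,k_i]=b_i,\qquad [k_i,b_j]=\delta_{ij}b_0,\qquad [k_i,k_j]=-[b_i,b_j].$$
Formula (2) gives $\Gamma(e_0)=0$, $\Gamma(e_i)e_0=-\sigma_ie_i$ and $\Gamma(e_i)e_j=\sigma_i\delta_{ij}e_0$. Substitution into (5) shows that
$$N_\pm e_0=\lambda^{\pm1}b_0,\qquad N_+e_i=k_i+\lambda b_i,\qquad N_-e_i=\sigma_i(k_i+\lambda^{-1}b_i)$$
is a spectral pair for $\lambda\ne0,\pm1$.
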